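\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Herm}{\operatorname{Herm}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Frac}{\operatorname{Frac}}
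\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\sig}{\operatorname{sig}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\vol}{\operatorname{vol}}

\title{On signature formulas for real degeneracy loci}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend the signature formula of Eisenbud--Levine and Khimshiashvili from zeros of vectors to points where a real, symmetric or Hermitian matrix drops rank, with no restriction on the rank at the point itself. The forms live on self-dual Cohen--Macaulay modules over determinantal rings. We deduce an algebraic formula for the Chern number of each eigenbundle at a multiple crossing of eigenvalues.
\end{abstract}

\maketitle
\tableofcontents

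\section{Introduction}

\subsection{Signature formulas and degeneracy loci}
A degenerate zero of a real analytic germ $f:(\RR^c,0)\to(\RR^c,0)$ breaks up under perturbation into simple zeros, whose signed number is the local degree. Suppose the local algebra $A=\RR\{x\}/(f)$ has finite dimension. Eisenbud--Levine \cite{EL} and Khimshiashvili \cite{Kh} showed that the degree can then be found without perturbing. It is the signature of the form $(a,b)\mapsto\tau(ab)$ on $A$, where $\tau$ is any functional which is positive on the Jacobian determinant.

Many other local invariants count the points at which a \emph{matrix} $\phi(x)$ has rank at most $r$. An isolated point of this kind again breaks up into simple ones, and we call their signed number the \emph{index} of $\phi$. Examples are the index of a frame field at a singularity, the algebraic number of cross-caps, the algebraic number of umbilic points of a map of $4$-manifolds \cite{ET}, and the charges of Weyl points in band theory \cite{FPPV}. The corresponding complex count is the dimension of the algebra $A$ defined by the minors of size $r+1$. The problem solved in this paper is to find the signature formula for the real count.

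If $\phi(0)$ has rank exactly $r$, then $A$ is a complete intersection, cut out by a Schur complement, and the classical theorem applies. For maximal minors, Krzy\.zanowska--Szafraniec \cite{KS} and Krzy\.zanowska--Nowel \cite{KN} express the index by the degree of an auxiliary map in more variables, and obtain signature formulas on $A$ in this complete intersection case. For Hermitian matrices, Frank, P\'alyi, Pint\'er and Varjas \cite{FPPV} bound the number of Weyl points above by the complex count and below in terms of Chern numbers, which enter as topological data. To our knowledge, no analogue of the Eisenbud--Levine form was available in general when the rank at the origin drops further.

There are two difficulties. For rectangular matrices $A$ is usually not Gorenstein, so that every form $\tau(ab)$ on $A$ is degenerate. For Hermitian and symmetric matrices there is one index for each possible number of negative eigenvalues, and all of these strata have the same Zariski closure. We deal with both by replacing $A$ with suitable self-dual modules.

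Forms on modules have been used in related settings. Van Straten--Warmt \cite{vSW} study them for almost complete intersections. For residual intersections, Eisenbud--Ulrich \cite{EU} construct perfect multiplication pairings into the canonical module and investigate Jacobian generators of its socle; our pairing for rectangular matrices has the same shape. Bachmann--Wickelgren \cite{BW} compose such a pairing with a trace to obtain local terms of Euler classes. Agostini--Kummer \cite{AK} compute degrees of linear projections from symmetric Ulrich sheaves.

\subsection{Organization}
We now describe the contents of \S\S\ref{sec:conservation}--\ref{sec:chern} in order. Conventions and the results we quote are collected in \S\ref{subsec:notation}.

\subsection{Conservation of signature (\S\ref{sec:conservation})}
Let $Z$ be a normal Cohen--Macaulay subvariety of a real vector space, and let $M$ be a self-dual maximal Cohen--Macaulay module on $Z$. Pulling $M$ back along a germ of complementary dimension gives a form over $\RR$. Theorem~\ref{thm:conservation} says that its signature counts the real intersection points of a perturbation with $Z$, each weighted by the signature of the fiber of $M$. This adapts the usual deformation proof of the classical formula, with the trace normalized by the Jacobian as in Scheja--Storch \cite{SS}. The remaining sections supply the modules.

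\subsection{Rectangular matrices (\S\ref{sec:rect})}
Let $1\le k\le n\le m$, and put
\[
r=n-k,\qquad l=m-r,\qquad c=kl .
\]
The real $m\times n$ matrices of rank $r$ form a manifold of codimension $c$. For $r>0$ it is co-orientable exactly when $m-n$ is even, so we assume $m-n=2h$. Let $\phi$ be an $m\times n$ matrix over $R=\RR\{x_1,\dots,x_c\}$, and let $A$ be the quotient of $R$ by the minors of size $r+1$. Write $p_{a_1\dots a_k}$ for the Pl\"ucker coordinates of a $k$-plane in $\RR^n$, and define a graded $A$-algebra
\begin{equation}\label{eq:P}
P=\bigoplus_{j\ge0}P_j=A[p_{a_1\dots a_k}]\Big/\Big(\text{Pl\"ucker relations},\ \sum_a\phi_{ia}\,p_{a\,a_2\dots a_k}\Big).
\end{equation}
The last relations say that the $k$-plane lies in the kernel of $\phi$. For maximal minors, that is $k=1$, we have $P_j=\Sym^j(\coker\phi^T)$ for $j\geq1$.

\begin{theorem}[see Theorem \ref{thm:rect} and Proposition \ref{prop:explicit}]
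Suppose $0<\dim_\RR A<\infty$. The socle of the $A$-module $P_{2h}$ is spanned by an explicit Jacobian element $J$. If $\tau:P_{2h}\to\RR$ is linear and $\tau(J)>0$, then
\[
P_h\times P_h\to\RR,\qquad (u,w)\mapsto\tau(uw)
\]
is a nondegenerate form. Its rank is $\dim A$ and its signature is the index of $\phi$.
\end{theorem}

Consequences include a description of the absolute value of the index which does not involve $\tau$, and an inequality of Petrovskii type (Corollaries \ref{cor:isotropic} and \ref{cor:petrovskii}).

\subsection{Hermitian and symmetric matrices (\S\ref{sec:herm})}
Now let $\phi$ be an $n\times n$ matrix and $r=n-k$. We suppose either that $\phi$ is Hermitian and $c=k^2$, or that $\phi$ is real symmetric, $k$ is odd and $c=k(k+1)/2$. Let $\ind_b\phi$ be the index with respect to the matrices of rank $r$ having $b$ negative eigenvalues. Here $A$ is Gorenstein and $J\in A$, but the form $\tau(ab)$ only computes $\sum_b\ind_b\phi$. The exterior powers of $\phi$ separate the terms.

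\begin{theorem}[see Theorem \ref{thm:herm}]
Suppose $0<\dim_\RR A<\infty$, and let $\tau:A\to\RR$ be linear with $\tau(J)>0$. Let $s_j$ be the signature of the Hermitian form $\tau(\bar u^T(\Lambda^j\phi)\,w)$ on $\Lambda^j\CC^n\otimes_\RR A$. Then
\[
\sum_{b=0}^r(\ind_b\phi)\,t^b=2^{-r}\sum_{j=0}^r s_j\,(1-t)^j(1+t)^{r-j}.
\]
\end{theorem}

\subsection{Application to eigenvalue crossings (\S\ref{sec:chern})}
Let $H$ be a germ of Hermitian $n\times n$ matrices on $\RR^3$ whose eigenvalues all meet at the origin and are distinct elsewhere. The eigenspaces form $n$ line bundles on a small sphere. Applying the preceding theorem to $H(x)-\lambda$, we express the Chern number of each of them through $n-1$ signatures (Theorem~\ref{thm:chern}). For $n=2$ this is the classical formula in three variables.

\subsection{Other hypotheses and other rank conditions}
Like \cite{EL}, we assume that the degeneracy is isolated over $\CC$. A germ which is only isolated over $\RR$ acquires this property, without change of index, after adding general terms of high order (Remark~\ref{rmk:real-isolated}). The method also gives the total index for any normal Gorenstein cone, such as a Pfaffian variety (Example~\ref{ex:gorenstein}). We do not treat the individual strata of quaternionic Hermitian matrices, for which the weight estimate in Lemma~\ref{lem:CM} fails.

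\subsection{Notation and background}\label{subsec:notation}
We write $\sig$ for the number of positive squares minus the number of negative squares of a possibly degenerate symmetric or Hermitian form. A subscript $\CC$ denotes complexification, and $\RR$-linear maps are extended $\CC$-linearly.

We abbreviate ``maximal Cohen--Macaulay'' to MCM. An MCM module over a normal domain is reflexive. It therefore equals its module of sections over any open set whose complement has codimension at least $2$. A map of reflexive modules which is an isomorphism over such an open set is an isomorphism.

The minors of a given size of a generic matrix, or of a generic symmetric matrix, over $\CC$ generate a prime ideal, and the quotient is normal and Cohen--Macaulay \cite{BV}, \cite[\S\S6.1, 6.3]{We}.

Let $E=\CC^n$. Let $G$ be the Grassmannian of $k$-planes in $E$, with tautological sequence
\[
0\to K\to E\otimes\calO_G\to Q\to0 .
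\]
Put $\calL=\det Q\cong\det K^*$, so that $\omega_G\cong\calL^{-n}$. Write $\mathbb S_\mu$ for Schur functors. We use the following two results.

\smallskip
\emph{Bott's theorem} \cite[Corollary 4.1.9]{We}. Let $\mu\in\mathbb Z^{n-k}$ and $\alpha\in\mathbb Z^k$ be weakly decreasing. If $(\mu,\alpha)+(n-1,\dots,1,0)$ has a repeated entry, then $\mathbb S_\mu Q\otimes\mathbb S_\alpha K$ has no cohomology. Otherwise its cohomology lies in a single degree, the number of inversions of this sequence. If there are no inversions, then $H^0=\mathbb S_{(\mu,\alpha)}E$.

\smallskip
\emph{The Kempf--Lascoux--Weyman resolution} \cite[Theorem 5.1.2]{We}. Let $\widetilde Z\subset G\times V$ be a subbundle of a trivial bundle, with annihilator $\xi\subset V^*\otimes\calO_G$. Let $T$ be a vector bundle on $G$ whose pullback to $\widetilde Z$ has no higher cohomology. Then $H^0(\widetilde Z,T)$ has a minimal graded free resolution over $S=\Sym V^*$ with $i$th term
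\begin{equation}\label{eq:KLW}
\bigoplus_{q\ge0}H^q(G,\Lambda^{i+q}\xi\otimes T)\otimes S(-i-q).
\end{equation}

\section{Conservation of signature}\label{sec:conservation}

\subsection{Standing hypotheses}
Let $V$ be a real vector space with coordinate ring $S$. Let $Z=\Spec B$ be a closed subscheme of codimension $c\ge1$ such that $B_\CC$ is a normal Cohen--Macaulay domain. Let $Z^\circ\subset Z$ be a smooth open subscheme whose complement has codimension at least $2$, with normal bundle $\calN$. Put
\[
\omega=H^0(Z^\circ,\det\calN).
\]
This is a reflexive $B$-module of rank one. The $c$th exterior power of the projection $V\otimes\calO_{Z^\circ}\to\calN$ is an element
\[
\Theta\in\Lambda^cV^*\otimes\omega .
\]

Let $R=\RR\{x_1,\dots,x_c\}$ be the ring of convergent power series. An analytic germ $\phi:(\RR^c,0)\to V$ makes $R$ an $S$-algebra. For a $B$-module $M$ we put $M_\phi=M\otimes_SR$, and we write $A=B_\phi$.

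\begin{definition}
The germ $\phi$ is \emph{finite} if $0<\dim_\RR A<\infty$. Its \emph{Jacobian element} is
\[
J=\Theta(\partial\phi/\partial x_1,\dots,\partial\phi/\partial x_c)\in\omega_\phi .
\]
A \emph{self-dual module} is an MCM $B$-module $M$ with a symmetric pairing $\beta:M\times M\to\omega$ inducing an isomorphism $M\cong\Hom_B(M,\omega)$.
\end{definition}

By reflexivity, the last condition can be checked over $Z^\circ$.

\subsection{Perturbations}
Let $\phi$ be finite and put $\Phi(x,v)=\phi(x)+v$. The origin is isolated in the complex preimage of $Z$ under $\phi$. So there are small balls $D\subset\CC^c$ and $U\subset V_\CC$ about the origin for which the projection
\[
\pi:Y=\{(x,v)\in D\times U:\Phi(x,v)\in Z(\CC)\}\to U
\]
is finite and $\pi^{-1}(0)=\{0\}$. In the coordinates $(x,\Phi)$ the space $Y$ is an open subset of $\CC^c\times Z(\CC)$, so $\dim Y=\dim V$.

Call $v$ \emph{regular} if $\pi^{-1}(v)$ lies over $Z^\circ$ and $\pi$ is unramified along it. Equivalently, $\phi+v$ meets $Z$ only in $Z^\circ$, and transversally. The other values form a proper analytic subset of $U$, so regular real values are dense among the real values. For $v$ regular and $(x,v)\in Y$, the formula for $J$ defines a nonzero element $J(x,v)$ of the fiber of $\det\calN$ at $\Phi(x,v)$.

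\begin{theorem}\label{thm:conservation}
Let $\phi$ be a finite germ and $(M,\beta)$ a self-dual module.
\begin{enumerate}
\item The socle of $\omega_\phi$ is one-dimensional and is spanned by $J$.
\item Let $\tau:\omega_\phi\to\RR$ be linear with $\tau(J)>0$. Then $\tau\circ\beta_\phi$ is a nondegenerate form on $M_\phi$, of rank $\rank M\cdot\dim A$. For every sufficiently small regular real $v$,
\begin{equation}\label{eq:conservation}
\sig(\tau\circ\beta_\phi)=\sum_{\substack{(x,v)\in Y\\ x\ \mathrm{real}}}\sig\big(\beta_{\Phi(x,v)}/J(x,v)\big).
\end{equation}
Here $\beta_z$ denotes the pairing on the fiber of $M$ at $z$.
\end{enumerate}
\end{theorem}

\begin{proof}
Put $\calO=\RR\{v\}$. Write $M_\Phi=M\otimes_S\RR\{x,v\}$ for the pullback along $\Phi$, and let $\calA=B_\Phi$. Then $M_\Phi/(v)M_\Phi=M_\phi$. We regard $J$ also as an element of $\omega_\Phi$.

\textbf{Step 1.} The ring $\calA_\CC$ is an analytic local ring of $\CC^c\times Z(\CC)$. Hence $\calA$ is a normal Cohen--Macaulay domain, flat over $B$. Likewise $\omega_\Phi$ is reflexive, $M_\Phi$ is MCM, and $M_\Phi\cong\Hom_\calA(M_\Phi,\omega_\Phi)$. Since $\calA$ is finite over the regular local ring $\calO$ and has the same dimension, both $\calA$ and $M_\Phi$ are free over $\calO$. Their ranks are $\dim A$ and $\rank M\cdot\dim A$.

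\textbf{Step 2.} We construct a trace. Let $\Tr$ be the trace of the field extension $\Frac\calA/\Frac\calO$. The inverse different
\[
\mathfrak C=\{a\in\Frac\calA:\Tr(a\calA)\subset\calO\}\cong\Hom_\calO(\calA,\calO)
\]
is free over $\calO$, so it is an MCM $\calA$-module. The extension is separable, so $J\neq0$. We claim that $w\mapsto w/J$ maps $\omega_\Phi$ isomorphically onto $\mathfrak C$. Both modules are reflexive, so it suffices to check this at a prime $\mathfrak q\subset\calA$ of height one.

By flatness $\mathfrak q$ lies over $Z^\circ$. Let $g_1,\dots,g_c$ be local equations of $Z$ there. In the corresponding frame of $\det\calN$, the element $J$ is the determinant of $(\partial(g_i\circ\Phi)/\partial x_j)$. This matrix presents the module of differentials $\Omega_{\calA/\calO}$ at $\mathfrak q$. Let $e$ be the ramification index of $\mathfrak q$ over $\calO$. As the residue characteristic is zero, $\Omega_{\calA/\calO}$ has length $e-1$ at $\mathfrak q$, and $\mathfrak C$ has valuation $1-e$ \cite[III, \S\S6--7]{Se}. Thus $J$ vanishes to order $e-1$, which proves the claim.

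Define $\tr:\omega_\Phi\to\calO$ by $\tr(w)=\Tr(w/J)$. The claim says that
\begin{equation}\label{eq:duality}
\omega_\Phi\xrightarrow{\ \cong\ }\Hom_\calO(\calA,\calO),\qquad w\mapsto(a\mapsto\tr(aw)).
\end{equation}
It follows that $M_\Phi\cong\Hom_\calA(M_\Phi,\omega_\Phi)\cong\Hom_\calO(M_\Phi,\calO)$. In other words, the Gram matrix of $\tr\circ\beta_\Phi$ in an $\calO$-basis is an invertible real analytic function of $v$. Its signature is therefore constant for small real $v$.

\textbf{Step 3.} We evaluate at $v=0$. Let $\tr_0:\omega_\phi\to\RR$ be the reduction of $\tr$. Reducing \eqref{eq:duality} gives $\omega_\phi\cong\Hom_\RR(A,\RR)$. Under this isomorphism $J$ corresponds to
\[
a\mapsto\Tr_{A/\RR}(a)=a(0)\dim A ,
\]
which spans the socle. This proves (1). It also shows that every functional $\tau$ on $\omega_\phi$ has the form $w\mapsto\tr_0(uw)$ with $u\in A$, and that $\tau(J)=u(0)\dim A$. If $\tau(J)>0$, then $u$ is the square of a unit of $A$. So $\tau\circ\beta_\phi$ is isometric to $\tr_0\circ\beta_\phi$.

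\textbf{Step 4.} We evaluate at a small regular real $v$. Over $\CC$, the fiber of $\pi_*M_\Phi$ at $v$ is the direct sum of the fibers of $M$ at the points $\Phi(x,v)$, $(x,v)\in Y$. The trace is the sum over these points. So the form is the orthogonal sum of the forms $\beta_{\Phi(x,v)}/J(x,v)$. Complex conjugation permutes the summands. A pair of non-real points contributes to the real form twice the real part of a complex bilinear form. This has signature zero, since multiplication by $\sqrt{-1}$ changes its sign. The real points contribute the right hand side of \eqref{eq:conservation}.
\end{proof}

\begin{example}\label{ex:gorenstein}
Suppose that $Z$ is a Gorenstein cone. By adjunction $\omega$ is the canonical module, so we may choose an isomorphism $\omega\cong B$, which co-orients $Z^\circ(\RR)$. Taking $M=B$, we find that the form $\tau(ab)$ on $A$ computes the intersection number of $\phi$ with $Z(\RR)$. The case $Z=\{0\}$ is the theorem of \cite{EL,Kh}.
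\end{example}

\begin{remark}\label{rmk:real-isolated}
Suppose only that $0$ is isolated in the real preimage of $Z$. By the \L ojasiewicz inequality, the distance from $\phi(x)$ to $Z(\RR)$ is at least $|x|^{d-1}$ near $0$, for some $d$. If $\psi$ is homogeneous of degree $d$, then $\phi$ and $\phi+\psi$ are homotopic in $V\setminus Z(\RR)$ on a small sphere, so they have the same intersection numbers. The map $(x,\psi)\mapsto\phi(x)+\psi(x)$ is a submersion for $x\ne0$. Hence for almost all real $\psi$, the complexification of $\phi+\psi$ is transverse away from $0$ to a fixed stratification of $Z(\CC)$. Then $\phi+\psi$ is finite.
\end{remark}

\section{Rectangular matrices}\label{sec:rect}

\subsection{The index}\label{subsec:index}
Let $1\le k\le n\le m$, $r=n-k$, $l=m-r$ and $c=kl$. Let $V$ be the space of real $m\times n$ matrices $X$. Let $Z$ be the locus of rank at most $r$, and $Z^\circ$ the locus of rank $r$. The complement of $Z^\circ$ is empty or has codimension $k+l+1$ in $Z$, so the hypotheses of \S\ref{sec:conservation} hold.

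Let $K$ and $N$ be the kernel and cokernel bundles on $Z^\circ$. Then $\calN=\Hom(K,N)$. Ordering matrix entries lexicographically identifies $\det\calN$ with $(\det K^*)^{l}\otimes(\det N)^{k}$. There is also an isomorphism $\det K\cong\det N$. It sends $\kappa$ to $\nu$ if $u\wedge\kappa$ and $\Lambda^rX(u)\wedge\nu$ are the standard volume elements for some $r$-vector $u$. Together these give
\begin{equation}\label{eq:detN}
\det\calN\cong(\det K^*)^{m-n},
\end{equation}
equivariantly for $\mathrm{SL}_n\times\mathrm{SL}_m$.

To write this in coordinates, let $\delta$ be the upper left $r\times r$ minor of $X$. Where $\delta\neq0$, let $X'$ be the Schur complement of that block, an $l\times k$ matrix. Then
\begin{equation}\label{eq:Theta}
\Theta=\delta^k\,p_{r+1\,\dots\,n}^{\,m-n}\bigwedge_{u,b}dX'_{ub}.
\end{equation}

\begin{definition}
Suppose $m-n=2h$. By \eqref{eq:detN} the real line bundle $\det\calN$ is a square, so its nonzero elements have a sign. The \emph{index} of a finite germ $\phi$ is
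\[
\ind\phi=\sum_{\substack{(x,v)\in Y\\ x\ \mathrm{real}}}\sgn J(x,v)
\]
for a small regular real $v$.
\end{definition}

This is the usual intersection number. Matrices of rank less than $r$ have codimension at least $c+2$, so a general homotopy between two perturbations avoids them. Hence any small smooth perturbation transverse to the rank strata gives the same count.

\begin{remark}\label{rmk:parity}
If $r>0$, the bundle $K$ is not orientable. To see this, take the direct sum of a constant matrix of rank $r-1$ and the projection onto a line in $\RR^2$, and rotate the line through a half turn. So by \eqref{eq:detN} there is no co-orientation when $m-n$ is odd.
\end{remark}

\subsection{Cohen--Macaulay modules}\label{subsec:CM}
In this subsection we work over $\CC$. For use in \S\ref{sec:herm} we treat symmetric matrices at the same time. The arguments are instances of the geometric method of \cite{We}, and the modules of rank one are classical \cite[Chapter 9]{BV}.

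Let $F=\CC^m$. In the \emph{general case} $V=\Hom(E,F)$, and $\widetilde Z$ is the total space of $\Hom(Q,F)$ over $G$. In the \emph{symmetric case} $V=\Sym^2E^*$, and $\widetilde Z$ is the total space of $\Sym^2Q^*$. In both cases $Z$ is the locus of rank at most $r$. The map $\widetilde Z\to Z$ is proper, and it is an isomorphism over the locus $Z^\circ$ of rank $r$. The algebra of functions along the fibers of $\widetilde Z\to G$ and the canonical bundle are
\begin{align*}
&\Sym(Q\otimes F^*), &\omega_{\widetilde Z}&\cong\calL^{m-n} &&\text{(general case)},\\
&\Sym(\Sym^2Q), &\omega_{\widetilde Z}&\cong\calL^{1-k} &&\text{(symmetric case)}.
\end{align*}
We put
\[
W_j=H^0(\widetilde Z,\calL^j)\quad\text{(general case)},\qquad M_j=H^0(\widetilde Z,\Lambda^jQ)\quad\text{(both cases)}.
\]
These are finitely generated torsion-free $B$-modules, and $W_0=M_0=B$ by normality.

\begin{lemma}\label{lem:CM}
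The modules $W_j$ for $0\le j\le m-n$, and $M_j$ for $0\le j\le r$, are MCM.
\end{lemma}

\begin{proof}
Suppose all entries of $\mu$ are at least $-k$. Then the first $r$ entries of $(\mu,0)+(n-1,\dots,0)$ are non-negative, and the last $k$ are $k-1,\dots,0$. So the sequence has a repetition or has no inversions. By Bott's theorem $\mathbb S_\mu Q$ has no higher cohomology.

The functions along the fibers of $\widetilde Z$ form a sum of polynomial representations of $\mathrm{GL}(Q)$. It follows that a representation of $\mathrm{GL}(Q)$ whose weights have all entries at least $-k$ gives a bundle on $\widetilde Z$ without higher cohomology.

Let $T=\calL^j$ or $T=\Lambda^jQ$ as in the statement. The criterion applies to $T$. It also applies to $T^*\otimes\omega_{\widetilde Z}$. Indeed the entries of its weights are at least $0$ for $T=\calL^j$, at least $-1$ for $T=\Lambda^jQ$ in the general case, and at least $-1+(1-k)=-k$ in the symmetric case. Let $c$ be the codimension of $Z$. Grothendieck duality for $\widetilde Z\to V$ now gives
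\[
\Ext^{c+i}_S\big(H^0(\widetilde Z,T),S\big)\cong H^i(\widetilde Z,T^*\otimes\omega_{\widetilde Z})=0\qquad(i\ne0).
\]
Thus $H^0(\widetilde Z,T)$ is Cohen--Macaulay of codimension $c$.
\end{proof}

\begin{lemma}\label{lem:presentation}
\begin{enumerate}
\item The module $M_j$ is the quotient of $\Lambda^jE\otimes B$ by the kernel of $\Lambda^jX$.
\item The algebra $\bigoplus_{j\ge0}W_j$ is the quotient of $B[p_{a_1\dots a_k}]$ by the Pl\"ucker relations and the relations $\sum_aX_{ia}\,p_{a\,a_2\dots a_k}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) For every partition $\mu$, the map $\mathbb S_\mu E\to H^0(G,\mathbb S_\mu Q)$ is surjective by Bott's theorem. The same then holds for every polynomial functor, so $\Lambda^jE\otimes S\to M_j$ is surjective. Thus $M_j$ and the image of $\Lambda^jX$ are torsion-free quotients of $\Lambda^jE\otimes B$. They agree over $Z^\circ$, so they are equal.

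(2) Let $j\ge1$, and apply \eqref{eq:KLW} with $\xi=K\otimes F^*$ and $T=\calL^j$. By the Cauchy formula, $\Lambda^{i+q}\xi$ is a sum of bundles $\mathbb S_\alpha K$ with $\alpha$ a partition of $i+q$. The sequence in Bott's theorem is
\[
(j+n-1,\dots,j+k;\ \alpha_1+k-1,\dots,\alpha_k).
\]
Its first $r$ entries are consecutive integers. So cohomology in degree $q>0$ requires $q=sr$ for some $s\ge1$ with $\alpha_s+k-s\ge j+n$, that is, $\alpha_s\ge j+r+s$. In that case
\[
i=|\alpha|-sr\ge s(j+s)\ge2 .
\]
Hence only $q=0$ contributes for $i=0,1$. This means that $W_j$ is generated over $S$ by $H^0(G,\calL^j)$, the degree $j$ part of the Pl\"ucker ring, and that its relations are generated by the linear ones, $H^0(G,K\otimes\calL^j)\otimes F^*$.

The latter space is irreducible under $\mathrm{GL}(E)\times\mathrm{GL}(F)$. The products of the stated linear relations with Pl\"ucker monomials of degree $j-1$ span a nonzero invariant subspace of it. So they span all of it.
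\end{proof}

\subsection{The signature formula}

\begin{theorem}\label{thm:rect}
Let $m-n=2h$, let $\phi$ be a finite germ of real $m\times n$ matrices, and let $P$ be the algebra \eqref{eq:P}. Then $\omega_\phi=P_{2h}$, and its socle is spanned by $J$. If $\tau:P_{2h}\to\RR$ is linear and $\tau(J)>0$, then the form $\tau(uw)$ on $P_h$ is nondegenerate, of rank $\dim A$ and signature $\ind\phi$.
\end{theorem}

\begin{proof}
The modules $W_j$ are defined over $\RR$, and Lemmas \ref{lem:CM} and \ref{lem:presentation} descend from $\CC$. By Lemma~\ref{lem:CM}, $W_h$ and $W_{2h}$ are MCM. Since $W_{2h}$ is reflexive, \eqref{eq:detN} identifies it with $\omega$. The multiplication $W_h\times W_h\to W_{2h}$ restricts over $Z^\circ$ to $\calL^h\times\calL^h\to\calL^{2h}$, which is perfect. So $W_h$ is a self-dual module of rank one. By Lemma~\ref{lem:presentation}(2), $(W_j)_\phi=P_j$, compatibly with products.

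Now apply Theorem~\ref{thm:conservation}. If $u$ spans the fiber of $\calL^h$ at a real point, the corresponding term of \eqref{eq:conservation} is the sign of $u^2/J(x,v)$. This is $\sgn J(x,v)$.
\end{proof}

\subsection{Aside: an explicit Jacobian}
The element $J$ serves only to fix the sign of $\tau$. Formula \eqref{eq:Theta} has denominators, so it cannot be evaluated in $P_{2h}$ as it stands. We give a polynomial formula.

Let $e_a$ and $f_i$ be the standard bases of $\RR^n$ and $\RR^m$. For distinct $a_1,\dots,a_k$, let $\epsilon$ be the signed basis monomial with $\epsilon\wedge e_{a_1}\wedge\dots\wedge e_{a_k}=e_1\wedge\dots\wedge e_n$. Define the signed complementary minor $\Delta$ by
\[
\Lambda^rX(\epsilon)\wedge f_{i_1}\wedge\dots\wedge f_{i_l}=\Delta_{i_1\dots i_l;\,a_1\dots a_k}\ f_1\wedge\dots\wedge f_m ,
\]
and put $\Delta=0$ if two of the $a$'s coincide.

\begin{proposition}\label{prop:explicit}
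Let $\eta$ be the product of the hook lengths of the $l\times k$ rectangle. Then
\[
\eta\,\Theta=\sum\ \prod_{b=1}^k\Delta_{i_{1b}\dots i_{lb};\,a_{b1}\dots a_{bk}}\ \prod_{u=k+1}^lp_{a_{u1}\dots a_{uk}}\ \bigwedge_{u,b}dX_{i_{ub}a_{ub}},
\]
where the sum is over all $l\times k$ arrays of indices $1\le i_{ub}\le m$ and $1\le a_{ub}\le n$. The element $J$ is obtained from $\Theta$ by substituting $X=\phi(x)$ and dividing by $dx_1\wedge\dots\wedge dx_c$.
\end{proposition}

\begin{proof}
Both sides are invariant under $\mathrm{SL}_n\times\mathrm{SL}_m$, which acts transitively on $Z^\circ(\CC)$. So it suffices to compare them at $X=\left(\begin{smallmatrix}1_r&0\\0&0\end{smallmatrix}\right)$, with $p_{r+1\dots n}=1$.

Consider permutations of the cells $(u,b)$ of the rectangle. A nonzero term of the sum is given by a permutation $\gamma$ preserving each column and a permutation $\rho$ preserving each row, such that
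\[
\theta(u,b)=(\text{row of }\gamma(u,b),\ \text{column of }\rho(u,b))
\]
is a bijection. By \eqref{eq:Theta} the term equals $\sgn(\gamma)\sgn(\rho)\sgn(\theta)\,\Theta$. The map $\theta$ is bijective exactly when $\theta=\rho'\gamma=\gamma'\rho$ for a row permutation $\rho'$ and a column permutation $\gamma'$. The sign is then $\sgn(\gamma)\sgn(\gamma')$. Summing over the solutions of $\rho'\gamma\rho^{-1}\gamma'^{-1}=1$ gives the coefficient of the identity in the square of the Young symmetrizer. This coefficient is $\eta$ \cite[Lemma 4.26 and (4.12)]{FH}.
\end{proof}

\subsection{Consequences and examples}
We keep the hypotheses of Theorem~\ref{thm:rect}. The next two statements extend results for the local degree due to Eisenbud--Levine \cite{EL} and Arnold \cite{Ar} respectively.

\begin{corollary}\label{cor:isotropic}
Let $I\subset P_h$ be an $A$-submodule which is maximal subject to $I\cdot I=0$ in $P_{2h}$. Then
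\[
|\ind\phi|=\dim A-2\dim I .
\]
\end{corollary}

\begin{proof}
Every nonzero submodule of $P_{2h}$ contains $J$. So a submodule of $P_h$ has square zero if and only if it is isotropic. The nondegenerate space $L=I^\perp/I$ has signature $\ind\phi$, has dimension $\dim A-2\dim I$, and has no nonzero isotropic submodule. Let $\mm$ be the maximal ideal of $A$. The socle of $L$ is orthogonal to $\mm L$, so it meets $\mm L$ trivially, and hence $\mm L=0$. Thus every line in $L$ is a submodule, and $L$ is definite.
\end{proof}

\begin{corollary}\label{cor:petrovskii}
Suppose the entries of $\phi$ are homogeneous of degree $e$. Grade $P_h$ by degree in $x$, and put $d=ekm-c$. If $d$ is odd, then $\ind\phi=0$. If $d$ is even, then $|\ind\phi|\le\dim(P_h)_{d/2}$. In particular, for $m=n$ and $k=2$,
\[
|\ind\phi|\le\tfrac16\,en(n-1)(e^2n+1).
\]
\end{corollary}

\begin{proof}
By Proposition~\ref{prop:explicit}, $J$ has degree $erk+(e-1)c=d$. Choose $\tau$ to vanish in all other degrees. The form then pairs degree $i$ with degree $d-i$, and only $i=d/2$ contributes to the signature.

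For $m=n$ and $k=2$ we have $P_h=A$ and $d/2=en-2$. The ideal of $A$ has $n^2$ generators of degree $e(n-1)$, and by the Gulliksen--Neg\r{a}rd resolution their syzygies begin in degree $en$ \cite[\S2.D]{BV}. So $\dim A_{en-2}=\binom{en+1}3-n^2\binom{e+1}3$, which is the stated bound.
\end{proof}

\begin{example}
Let $g:(\RR^n,0)\to(\RR^{2n-1},0)$ with $n$ odd, take $k=1$, and suppose $\phi=dg$ is finite. The algebraic number of cross-caps in a perturbation of $g$ is the signature of a form on $\Sym^{(n-1)/2}_A\Omega_g$, where $\Omega_g=\coker\phi^T$ is the module of relative differentials.

Similarly let $g:(\RR^4,0)\to(\RR^4,0)$, take $k=2$, and suppose $dg$ is finite. The algebraic number of umbilic points is the signature of a form on the quotient of $R$ by the $3\times3$ minors of $dg$. If $g$ is homogeneous of degree $e+1$, this number is at most $2e(4e^2+1)$ in absolute value. Neither statement restricts the corank of $g$.
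\end{example}

\begin{example}
Let $\phi$ be the $5\times3$ matrix of multiplication by $x_0+x_1t+x_2t^2$ on polynomials $p_0+p_1t+p_2t^2$, and take $k=1$. Then $h=1$, $d=2$ and $A=R/(x_0,x_1,x_2)^3$, which is not Gorenstein. The relations of $P$ are the five coefficients of the product. So $(P_1)_1$ has a basis $y_1,\dots,y_4$ with
\[
(x_ip_j)=\begin{pmatrix}0&y_1&y_2\\-y_1&-y_2-y_3&y_4\\y_3&-y_4&0\end{pmatrix}.
\]
The $2\times2$ minors of this matrix vanish in $P_2$. They give $y_2^2=y_3^2=-y_1y_4$ and show that all other products are zero. The form on $(P_1)_1$ is thus a hyperbolic plane plus a definite plane, and $|\ind\phi|=2$.
\end{example}

\section{Hermitian and symmetric matrices}\label{sec:herm}

\subsection{The indices}
Let $1\le k\le n$ and $r=n-k$. Let $V$ be the real vector space $\Herm_n$ of Hermitian matrices, or, if $k$ is odd, the space of real symmetric matrices. Let $Z$ be defined by the real and imaginary parts of the minors of size $r+1$, and let $Z^\circ$ be the locus of rank $r$. The complexification is the general case of \S\ref{subsec:CM} with $m=n$, or the symmetric case. The complement of $Z^\circ$ is empty or has codimension $2k+1$, respectively $k+1$, in $Z$. So the hypotheses of \S\ref{sec:conservation} hold.

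We trivialize $\omega$. In the Hermitian case $c=k^2$, and we fix a real volume form $\vol$ on $\Herm_k$. Multiplying \eqref{eq:detN} by a complex constant gives an isomorphism $\omega_\CC\cong B_\CC$ under which
\begin{equation}\label{eq:ThetaHerm}
\Theta=\delta^k\,(X')^*\vol .
\end{equation}
This expression is real, so the isomorphism is defined over $\RR$.

In the symmetric case $c=k(k+1)/2$ and $\calN=\Sym^2K^*$, so $\det\calN=\calL^{k+1}$. The determinant of the nondegenerate form on $Q$ trivializes $\calL^2$ over $Z^\circ$. As $k$ is odd we obtain $\omega\cong B$, with $\Theta=\delta^{(k+1)/2}\bigwedge_{u\le b}dX'_{ub}$. For even $k$ and $r>0$ there is no co-orientation, as in Remark~\ref{rmk:parity}.

Thus for a finite germ $\phi$ we have $J\in A$, and $J(x,v)$ is a real number at real points.

\begin{definition}
For $0\le b\le r$, let $\ind_b\phi$ be the sum of $\sgn J(x,v)$ over the real points $(x,v)\in Y$ at which $\phi(x)+v$ has exactly $b$ negative eigenvalues. Here $v$ is a small regular real value.
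\end{definition}

As in \S\ref{subsec:index}, this does not depend on the perturbation, because matrices of rank less than $r$ have codimension at least $c+2$.

\subsection{Separating the strata}

\begin{theorem}\label{thm:herm}
Let $\phi$ be a finite germ, and let $\tau:A\to\RR$ be linear with $\tau(J)>0$. For $0\le j\le r$, the Hermitian form
\[
(u,w)\mapsto\tau\big(\bar u^T(\Lambda^j\phi)\,w\big)\quad\text{on}\quad\Lambda^j\CC^n\otimes_\RR A
\]
has rank $\binom rj\dim A$. Its signature $s_j$ satisfies
\begin{equation}\label{eq:herm}
\sum_{j=0}^rs_j\,z^j=\sum_{b=0}^r(\ind_b\phi)\,(1+z)^{r-b}(1-z)^b .
\end{equation}
Equivalently,
\begin{equation}\label{eq:herm-inverse}
\sum_{b=0}^r(\ind_b\phi)\,t^b=2^{-r}\sum_{j=0}^rs_j\,(1-t)^j(1+t)^{r-j}.
\end{equation}
\end{theorem}

\begin{proof}
Let a bar denote conjugation on the second factor of $B_\CC=B\otimes_\RR\CC$. The generic matrix $X$ has entries in $B_\CC$ and satisfies $\bar X=X^T$. Hence
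\[
\beta_j(u,w)=\bar u^T(\Lambda^jX)\,w
\]
is a Hermitian pairing on $\Lambda^j\CC^n\otimes_\RR B$ with values in $B_\CC$. By Lemma~\ref{lem:presentation}(1) it descends to $M_j$.

At each point of $Z^\circ(\CC)$, the fiber of $M_j$ has dimension $\binom rj$ and the matrix $\Lambda^jX$ has rank $\binom rj$. So $\beta_j$ is perfect over $Z^\circ$. By Lemma~\ref{lem:CM}, $M_j$ is MCM over $B_\CC$, and therefore over $B$. Taking real parts identifies $\Hom_{B_\CC}(M_j,B_\CC)$ with $\Hom_B(M_j,B)$. It follows that $(M_j,\operatorname{Re}\beta_j)$ is a self-dual $B$-module of rank $2\binom rj$.

We apply Theorem~\ref{thm:conservation} to it. Passing from a Hermitian form to its real part doubles the rank and the signature. So the Hermitian form $\tau\circ\beta_j$ on $(M_j)_\phi$ is nondegenerate of rank $\binom rj\dim A$, and its signature is
\[
\sum_{\substack{(x,v)\in Y\\ x\ \mathrm{real}}}\sgn J(x,v)\cdot\sig\Lambda^j(\phi(x)+v).
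\]
The form in the statement is the pullback of this one along the surjection $\Lambda^j\CC^n\otimes_\RR A\to(M_j)_\phi$. It therefore has the same rank and signature.

Suppose a Hermitian matrix has $r-b$ positive and $b$ negative eigenvalues. Diagonalizing it shows that the signature of its $j$th exterior power is the coefficient of $z^j$ in $(1+z)^{r-b}(1-z)^b$. This proves \eqref{eq:herm}. To obtain \eqref{eq:herm-inverse}, substitute $z=(1-t)/(1+t)$ and multiply by $2^{-r}(1+t)^r$.
\end{proof}

\begin{remark}
The forms in Theorem~\ref{thm:herm} are degenerate for $j>0$, so a priori their signatures could jump under perturbation. Lemma~\ref{lem:CM} is what keeps their ranks constant.
\end{remark}

\section{Eigenvalue crossings}\label{sec:chern}

Let $n\ge2$, and let $H:(\RR^3,0)\to(\Herm_n,0)$ be an analytic germ. We apply \S\ref{sec:herm} with $k=2$ to
\[
\phi(x,\lambda)=H(x)-\lambda\cdot1_n .
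\]
Thus $A$ is the quotient of $\RR\{x_1,x_2,x_3,\lambda\}$ by the real and imaginary parts of the minors of size $n-1$. Assume that $\dim A<\infty$. Then $H(x)$ has distinct eigenvalues $\lambda_1<\dots<\lambda_n$ for small real $x\ne0$. Their eigenspaces form line bundles on a small sphere, and we denote their Chern numbers by $\nu_1,\dots,\nu_n$.

Signs are fixed by the model
\[
H_0(x)=\begin{pmatrix}x_3&x_1-\sqrt{-1}\,x_2\\x_1+\sqrt{-1}\,x_2&-x_3\end{pmatrix}.
\]
We orient spheres so that $H_0$ has $\nu_1=1$, and we choose $\vol$ so that $H_0$ has $J>0$.

\begin{theorem}\label{thm:chern}
Let $s_0,\dots,s_{n-2}$ be the signatures attached to $H(x)-\lambda$ in Theorem~\ref{thm:herm}. Then
\[
\sum_{i=1}^n\nu_i\,t^{i-1}=2^{2-n}\sum_{j=0}^{n-2}s_j\,(1-t)^{j+1}(1+t)^{n-2-j}.
\]
\end{theorem}

\begin{proof}
The sum of all the eigenbundles is trivial, so $\nu_1+\dots+\nu_n=0$. We will show that
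\begin{equation}\label{eq:partial-sums}
\nu_1+\dots+\nu_i=\ind_{i-1}\phi\qquad(1\le i\le n-1).
\end{equation}
The theorem then follows on multiplying \eqref{eq:herm-inverse} by $1-t$.

Fix a small ball in $\RR^3$, and then a small regular real $v$. Replacing $H$ by $H+v$ does not change the Chern numbers on the boundary sphere. The points counted by $\ind_{i-1}\phi$ correspond to the points $x_0$ of the ball at which $\lambda_i=\lambda_{i+1}$. At such a point this eigenvalue has multiplicity exactly two. Away from these points, the sum of the eigenspaces for $\lambda_1,\dots,\lambda_i$ is a vector bundle. So the left side of \eqref{eq:partial-sums} is the sum of the Chern numbers of this bundle on small spheres about the points $x_0$.

Near $x_0$, the eigenspaces for $\lambda_1,\dots,\lambda_{i-1}$ sum to a trivial bundle. The eigenspaces for $\lambda_i$ and $\lambda_{i+1}$ sum to a smooth bundle of rank two. In a unitary frame of the latter, $H+v$ acts as $g_0(x)+H_0(g(x))$, where $g_0$ is a real function and $g$ is a map to $\RR^3$ with $g(x_0)=0$.

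Let $K$ be the kernel of $\phi+v$ at $(x_0,\lambda_i)$. The normal derivative of $\phi+v$ there is its derivative restricted to $K$. This equals the derivative of $g_0(x)-\lambda+H_0(g(x))$, because the terms coming from the variation of the frame are killed by $\phi+v$. Since $\delta^2>0$, the co-orientation \eqref{eq:ThetaHerm} is the orientation of $\Herm(K)$ given by $\vol$ in any complex basis of $K$. Hence $dg(x_0)$ is invertible and $\sgn J=\sgn\det dg(x_0)$.

Finally, the eigenline for $\lambda_i$ is the pullback along $g$ of the lower eigenline of $H_0$. Its Chern number about $x_0$ is therefore also $\sgn\det dg(x_0)$. This proves \eqref{eq:partial-sums}.
\end{proof}

\begin{example}
Let $H(x)$ be $\sqrt{-1}$ times the matrix of the cross product with $x$. The adjugate of $H-\lambda$ is $\lambda^2+\lambda H-xx^T$. So $A$ is defined by $\lambda x_a=0$, $x_a^2=\lambda^2$, and $x_ax_b=0$ for $a\neq b$. It is graded with Hilbert function $1,4,1$, and the form is definite in degree one. Thus $s_0=\pm4$. The form for $j=1$ pairs degree zero with degree one, so $s_1=0$. We recover the familiar Chern numbers $\pm(2,0,-2)$ of a spin one crossing.
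\end{example}

\begin{example}
Put $w=x_1+\sqrt{-1}\,x_2$ and $y=x_3$, and let
\[
H=\begin{pmatrix}y&w&0\\\bar w&0&w\\0&\bar w&y^2\end{pmatrix}.
\]
Since $1-y$ is a unit, the $2\times2$ minors of $H-\lambda$ give the relations
\[
w^2=wy=w\lambda=y\lambda=0,\qquad w\bar w=\lambda^2=-y^3
\]
and their conjugates. So $A_\CC$ has the basis $1,y,y^2,w,\bar w,\lambda,\lambda^2$. Let $\tau$ be the coefficient of $\lambda^2$; one of $\pm\tau$ is positive on $J$.

For $j=0$ the elements $w,\bar w,\lambda$ are orthonormal, while $1,\lambda^2$ and $y,y^2$ span hyperbolic planes. So the signature is $3$. For $j=1$ the vectors $\lambda e_a$ span an isotropic subspace which pairs perfectly with the span of the $e_a$. Its orthogonal complement is $\mm A_\CC^3$, where $\mm$ is the maximal ideal. There the only nonzero value on basis vectors is $\tau(y^3)=-1$, taken on $(ye_1,ye_1)$. So the signature is $-1$. Theorem~\ref{thm:chern} gives
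\[
\nu_1+\nu_2t+\nu_3t^2=\pm\tfrac12\big(3(1-t)(1+t)-(1-t)^2\big)=\pm(1+t-2t^2).
\]
The germ $-H$ has an isomorphic algebra $A$, but its Chern numbers are $\pm(-2,1,1)$. So the algebra alone does not determine the Chern numbers, even up to sign.
\end{example}

\begin{thebibliography}{FPPV}

\bibitem[AK]{AK} D.~Agostini and M.~Kummer, \emph{Ulrich sheaves, the arithmetic writhe and algebraic isotopies of space curves}, preprint, 2023.

\bibitem[Ar]{Ar} V.~I.~Arnold, \emph{Index of a singular point of a vector field, the Petrovskii--Oleinik inequality, and mixed Hodge structures}, Funct. Anal. Appl. \textbf{12} (1978).

\bibitem[BW]{BW} T.~Bachmann and K.~Wickelgren, \emph{On quadratically enriched excess and residual intersections}, J. Reine Angew. Math. \textbf{802} (2023).

\bibitem[BV]{BV} W.~Bruns and U.~Vetter, \emph{Determinantal rings}, Lecture Notes in Math. 1327, Springer, 1988.

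\bibitem[EL]{EL} D.~Eisenbud and H.~I.~Levine, \emph{An algebraic formula for the degree of a $C^\infty$ map germ}, Ann. of Math. \textbf{106} (1977), 19--44.

\bibitem[EU]{EU} D.~Eisenbud and B.~Ulrich, \emph{Duality and socle generators for residual intersections}, J. Reine Angew. Math. \textbf{756} (2019), 183--226.

\bibitem[ET]{ET} T.~Ekholm and M.~Takase, \emph{Singular Seifert surfaces and Smale invariants for a family of 3-sphere immersions}, arXiv:0903.0238.

\bibitem[FPPV]{FPPV} Gy.~Frank, A.~P\'alyi, G.~Pint\'er and D.~Varjas, \emph{Multifold degeneracy points of quantum systems and singularities of matrix varieties}, arXiv:2507.17485.

\bibitem[FH]{FH} W.~Fulton and J.~Harris, \emph{Representation theory}, Graduate Texts in Math. 129, Springer, 1991.

\bibitem[Kh]{Kh} G.~N.~Khimshiashvili, \emph{On the local degree of a smooth mapping}, Soobshch. Akad. Nauk Gruzin. SSR \textbf{85} (1977).

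\bibitem[KN]{KN} I.~Krzy\.zanowska and A.~Nowel, \emph{Intersection number of a map with the set of matrices of positive corank}, arXiv:1905.12284.

\bibitem[KS]{KS} I.~Krzy\.zanowska and Z.~Szafraniec, \emph{Polynomial mappings into a Stiefel manifold and immersions}, Houston J. Math. \textbf{40} (2014).

\bibitem[SS]{SS} G.~Scheja and U.~Storch, \emph{\"Uber Spurfunktionen bei vollst\"andigen Durchschnitten}, J. Reine Angew. Math. \textbf{278/279} (1975), 174--190.

\bibitem[Se]{Se} J.-P.~Serre, \emph{Local fields}, Graduate Texts in Math. 67, Springer, 1979.

\bibitem[vSW]{vSW} D.~van Straten and T.~Warmt, \emph{Gorenstein-duality for one-dimensional almost complete intersections---with an application to non-isolated real singularities}, Math. Proc. Cambridge Philos. Soc. \textbf{158} (2015).

\bibitem[We]{We} J.~Weyman, \emph{Cohomology of vector bundles and syzygies}, Cambridge Tracts in Math. 149, Cambridge University Press, 2003.

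\end{thebibliography}

\end{document}
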